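\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}

\title{A family of curves separating all points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hyperbolic curve $X$ over an algebraically closed field of characteristic zero carries a family of smooth proper curves, not necessarily connected, whose fibres over any two distinct points have nonisogenous Jacobians.
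We also prove that every finite set of points is separated in this way by a family of connected curves.
Neither result requires passing to a finite \'etale cover of $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a hyperbolic curve over an algebraically closed field $k$ of characteristic zero.
By a \emph{family of curves} over $X$ we mean a smooth proper morphism $Y\to X$ of pure relative dimension one, and we call the family \emph{connected} if its geometric fibres are connected.
The Jacobian $J(Y_s)$ of a fibre is the product of the Jacobians of its components.
We ask whether the point $s$ can be read off from the isogeny class of $J(Y_s)$.

\begin{definition}
A family $Y\to X$ \emph{separates} a subset $S\subset X(k)$ if $J(Y_s)$ and $J(Y_{s'})$ are nonisogenous for all distinct $s,s'\in S$.
\end{definition}

This notion is due to Porowski. He proved that for a finite set $S$ there is a finite \'etale cover $X'\to X$ such that every lift of $S$ to $X'$ is separated by some connected family over $X'$ \cite[Theorem 1.2]{Por}.
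The cover depends on $S$, and the family depends on the lift.
Our main theorem dispenses with both the finite set and the cover.

\begin{theorem}\label{thm:all}
There exists a family of curves over $X$ which separates the whole of $X(k)$.
In particular, there is an abelian scheme over $X$ whose fibres over the points of $X(k)$ are pairwise nonisogenous.
\end{theorem}

Neither hypothesis can be dropped.
In characteristic zero an abelian scheme over a nonhyperbolic curve is isotrivial.
Over $\overline{\F}_p$ an abelian scheme descends to a finite field, and its fibres over Frobenius conjugate points are isogenous.

The family in Theorem~\ref{thm:all} is not connected, and we do not know whether a connected one exists.
Its pullback to a finite \'etale cover of $X$ is a disjoint union of finitely many connected families, and any two points with distinct images in $X$ are separated by one of these.
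For finite sets we do obtain a connected family over $X$ itself.
The following theorem thus removes the cover from both \cite[Theorem 1.2]{Por} and its refinement \cite[Theorem 1.4]{Por}.

\begin{theorem}\label{thm:finite}
Every finite set $S\subset X(k)$ is separated by a connected family of curves over $X$.
If $k$ is an algebraic closure of a strictly henselian discretely valued field with residue field $\overline{\F}_p$, then the family can be chosen so that the Jacobians of the fibres over $S$ have pairwise distinct toric ranks.
\end{theorem}

The toric rank takes finitely many values on a family, so Theorem~\ref{thm:all} needs a different method.
It is a problem of unlikely intersections.
For a fixed point $s$, the set of $s'$ with an isogenous fibre is controlled by a theorem of Orr \cite{Orr}.
When both points vary, the finiteness that we need is a case of the Zilber--Pink conjecture for a surface in a product of two Siegel varieties; see \cite{HP,DO} for known cases concerning curves.
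A proof of that conjecture has been announced, as reported in \cite{ZP}, but to our knowledge it has not appeared, and we do not use it.
We prove the finiteness directly for a family constructed for the purpose.

The proof is $3$-adic.
Using Lepage's description of $\Z_p(1)$-torsors \cite{Lep}, we find a cyclic \'etale cover $Z$ of $X$ whose genus is carried almost entirely by small supersingular components.
We then take the Prym varieties of the double covers of $Z$ branched at two moving points.
Wherever these points lie, most of the double cover stays fixed as they move.
Hence the Hyodo--Kato structure of the Prym variety is constant, up to a summand of small rank, on each member of a finite affinoid cover of the base.
When the toric and supersingular parts have dimensions in the ratio $4:1$, an isogeny between two fibres imposes an algebraic condition of large codimension on their Hodge filtrations.
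The Ax--Schanuel theorem then confines the isogenous pairs to finitely many points and algebraic curves.

Comparing Hodge filtrations modulo the centralizer of Frobenius, and applying the Ax--Schanuel theorem to a $p$-adic period map, are ideas of Lawrence and Venkatesh \cite{LV}.
Dogra \cite{Dog} has combined degenerate reduction with functional transcendence on affinoids for a Zilber--Pink problem in Jacobians.
The monodromy of our family is computed by a theorem of Landesman, Litt and Sawin \cite{LLS}.
For Theorem~\ref{thm:finite} we follow \cite{Por} in using resolution of nonsingularities and covers which are inert at a single vertex.

The paper is organized as follows.
Theorem~\ref{thm:finite} is proved in Section~\ref{s:finite}.
Section~\ref{s:tower} constructs the curve $Z$, and Section~\ref{s:prym} studies the Prym varieties.
Section~\ref{s:marked} contains the dimension counts and Section~\ref{s:period} the period maps.
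Theorem~\ref{thm:all} is proved in Section~\ref{s:all}.

\section{Separating finite sets}\label{s:finite}

In this section we fix some conventions and prove Theorem~\ref{thm:finite}.

We construct families in the manner of Kodaira and Parshin, as recalled in \cite[\S2]{Por}.
Given a family of hyperbolic curves over a smooth base, a finite \'etale cover of its total space compactifies to a smooth proper family.
Every finite \'etale cover of one fibre occurs in such a family after a finite \'etale base change.
Finite \'etale covers do not change under extension of algebraically closed fields of characteristic zero.
Thus all our families are defined over any algebraically closed field of definition of $X$.
Isogeny of abelian varieties, written $\sim$, is also insensitive to such extensions.

Over an algebraically closed nonarchimedean field we use Berkovich spaces, completing the field if necessary.
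For a smooth proper curve $Y$, the semistable reduction of $J(Y)$ has toric rank equal to the first Betti number of $Y^{\an}$.
Its abelian part is the product of the Jacobians of the residue curves at the points of type 2.
The genus of such a point is the genus of its residue curve.

The Heisenberg covers in the next lemma also appear in \cite{CP}.

\begin{lemma}\label{lem:heis}
For every sufficiently large prime $\ell$ there are a finite $\ell$-group $N$ and a finite \'etale cover of $X\times X\setminus\mathrm{diagonal}$ with the following property.
Its fibre over each point $s$ of the first factor is a connected $N$-Galois cover of $X\setminus\{s\}$, with ramification index $\ell$ at $s$.
\end{lemma}

\begin{proof}
We may work over $\mathbb{C}$, with the exact sequence of topological fundamental groups
\[
1\to\Delta=\pi_1(X\setminus\{s\})\to\Pi\to\pi_1(X)\to 1.
\]
It suffices to find a finite $\ell$-group quotient $N$ of $\Delta$ such that the kernel is normal in $\Pi$, a loop around $s$ has order $\ell$ in $N$, and the resulting extension
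$1\to N\to\overline{\Pi}\to\pi_1(X)\to1$
splits.
Indeed, the image of a splitting then defines the required cover.

If $X$ is affine take $N=H_1(X\setminus\{s\},\F_\ell)$. The extension splits because $\pi_1(X)$ is free.

Let $X$ be proper of genus $g$, and let $\ell\nmid 2g$.
The maximal quotient of $\Delta$ of class two and exponent $\ell$ is a central extension of $H=H_1(X,\F_\ell)$ by $\wedge^2H$.
Let $N$ be its pushout along the intersection form $\wedge^2H\to\F_\ell$.
A loop around $s$ maps to $\pm g\in\F_\ell$.
Since $\Pi$ acts trivially on $H$ and $\wedge^2H$, it acts on $N$, and it does so by inner automorphisms because the form is nondegenerate.
We can therefore lift standard generators of $\pi_1(X)$ to elements $\alpha_i,\beta_i\in\overline{\Pi}$ centralizing $N$.
Then $\prod_i[\alpha_i,\beta_i]$ lies in the centre of $N$, so its inverse is a commutator $[n,n']$ with $n,n'\in N$.
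Replacing $\alpha_1,\beta_1$ by $n\alpha_1,n'\beta_1$ gives a splitting.
\end{proof}

We use resolution of nonsingularities in the following form.

\begin{theorem}[Mochizuki--Tsujimura, {\cite[Theorem A]{MT}}]\label{thm:rns}
Let $k$ be as in the second part of Theorem~\ref{thm:finite}.
Every point of type 2 of $X^{\an}$ is the image of a point of positive genus on some finite \'etale cover of $X$.
\end{theorem}

The cited theorem produces a vertex of the stable model of a cover.
A further cover makes all vertices have positive genus, see \cite[\S3]{Por}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The pair $(X,S)$ is defined over the algebraic closure of a finitely generated field, and this embeds in $\overline{\Q}_p$.
So it is enough to prove the second assertion.

Write $S=\{s_1,\dots,s_r\}$.
Choose pairwise disjoint closed discs $D_i\subset X^{\an}$ with $s_i\in D_i$, whose boundary points $\xi_i$ have type 2.
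By Theorem~\ref{thm:rns} there is a connected Galois \'etale cover $X'\to X$ with a point $v_i$ of positive genus above each $\xi_i$.
Apply Lemma~\ref{lem:heis} with $\ell\nmid p\deg(X'/X)$, pull the cover back along $X'\to X$ in the second factor, and compactify.
This gives a family $Y'\to X$, which is connected because the two degrees are coprime.

For $s\in S$ let $n_i(s)$ be the number of points of $Y'_s$ above $v_i$.
The $N$-cover attached to $s$ is tame.
It therefore splits over $D_i$ if $s\neq s_i$, and is a disjoint union of Kummer covers of degree $\ell$ if $s=s_i$.
As the local degree of $v_i$ over $\xi_i$ is prime to $\ell$, we get
\begin{equation}\label{eq:ni}
n_i(s_i)=|N|/\ell,\qquad n_i(s_j)=|N|\quad(j\neq i).
\end{equation}

Choose distinct primes $q_1,\dots,q_r>\max(p,|N|)$ and put $Q=\prod q_i$.
Take a semistable model of the compactification of $X'$.
Its special fibre has a cyclic \'etale cover of degree $q_i$ which is connected over the component $v_i$ and trivial over all other components.
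The lift of this cover has one point above $v_i$ and splits at every other point.
Let $X''\to X'$ be the fibre product of these $r$ covers, and let $Y\to X$ be the connected family obtained from $Y'$ by pulling back along $X''\to X'$.

A point of $Y'_s$ above $v_i$ has $Q/q_i$ preimages in $Y_s$, and every other point has $Q$ preimages.
Choose a skeleton of $Y'_s$ whose vertices include the points above the $v_i$. Its preimage is a skeleton of $Y_s$.
Writing $t$ for the toric rank and comparing Euler characteristics, we find
\[
1-t(Y_s)=Q\bigl(1-t(Y'_s)\bigr)-\sum_i n_i(s)\,(Q-Q/q_i).
\]
Hence $1-t(Y_s)\equiv n_i(s)\,Q/q_i\pmod{q_i}$.
By \eqref{eq:ni} we have $t(Y_{s_i})\not\equiv t(Y_{s_j})\pmod{q_i}$ whenever $j\neq i$.
\end{proof}

\section{A tower of cyclic covers}\label{s:tower}

In this section we construct a cover whose genus is spread over many small elliptic components.
From here until the end of the proof of Proposition~\ref{prop:main} we work over the completion $C$ of $\overline{\Q}_3$, and $X$ is a proper nonhyperelliptic curve of genus $g\ge3$ over $C$.
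We also fix a finite set $\mathcal{G}$ of irreducible curves in $X\times X$, each dominating both factors and different from the diagonal.

The following local description of the Hodge--Tate map is used in \cite{Lep}.

\begin{lemma}\label{lem:HT}
There is a $\Z_3$-linear map $\psi\mapsto\omega_\psi$ from $H^1(X,\Z_3(1))$ to $H^0(X,\Omega^1)$ whose image spans the target, with the following property.
Every $x\in X(C)$ lies in a disc on which $\psi$ is the Kummer class of a unit $f$ satisfying $f(x)=1$ and $\omega_\psi=df/f$.
\end{lemma}

\begin{proof}
Take the edge map $H^1(X,\Z_3(1))\otimes C\to H^0(X,\Omega^1)$ of the Hodge--Tate spectral sequence \cite[Theorem 3.20]{Sch}.
It is surjective because $H^2(X,\Oc)=0$, and locally it sends the Kummer class of a unit $f$ to $df/f$ \cite[Lemma 3.24]{Sch}.
On a closed disc around $x$, the class $\psi$ modulo $3^n$ is given by a unit $f_n$ with $f_n(x)=1$, and $f_{n+1}=f_nh_n^{3^n}$ for a unit $h_n$ with $h_n(x)=1$.
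On a smaller disc $|h_n-1|$ is bounded by a constant less than one, independent of $n$.
There the $f_n$ converge to a unit $f$, and $f/f_n$ is a $3^n$-th power.
\end{proof}

The canonical map of $X$ is an embedding.
So the forms vanishing at both coordinates of some point of a curve in $\mathcal{G}$ form a constructible set of dimension at most $g-1$.
The image of the map in Lemma~\ref{lem:HT} is Zariski dense.
We can therefore fix a class $\psi$, not divisible by $3$, such that $\omega=\omega_\psi$ has $2g-2$ simple zeros and
\begin{equation}\label{eq:generic}
\omega\text{ does not vanish at both coordinates of any point of any curve in }\mathcal{G}.
\end{equation}

Let $m$ be a large integer, put $n=2m$, and let $Z\to X$ be the $\mu_{3^n}$-torsor defined by $\psi$.
It is connected, of genus
\[
d=3^n(g-1)+1.
\]
Let $\sigma$ be the automorphism of $Z$ given by a primitive cube root of unity.
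All statements below are made for $m$ sufficiently large in terms of $X$, $\mathcal{G}$ and $\psi$.
Implied constants depend only on $g$.

Let $E$ be the supersingular elliptic curve $u^2=w^3-w$ over $\overline{\F}_3$, with origin $O$ at infinity.
Put
\[
K=(2g-2)3^m,\qquad G=(3^m-1)/2,
\]
so that $K,G=O(\sqrt d)$ and $KG=d-O(\sqrt d)$.

\begin{proposition}\label{prop:blocks}
There are $\sigma$-stable affinoids $W_1,\dots,W_K\subset Z^{\an}$, called \emph{blocks}, with the following properties.
\begin{enumerate}[(i)]
\item Each $W_i$ has a $\sigma$-stable affinoid neighbourhood $W_i'$, obtained by attaching one half-open annulus. The $W'_i$ are pairwise disjoint.
\item The skeleton of $W_i$ is a tree with $G$ vertices, each with residue curve $E$.
\item At a leaf of this tree, the only direction which is not an open disc is $O$. The automorphism $\sigma$ fixes the leaf and acts on $E$ by $(u,w)\mapsto(u,w\pm1)$.
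\item There are blocks above every zero of $\omega$, and their images in $X$ shrink to that zero as $m\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a zero of $\omega$ the function $f-1$ of Lemma~\ref{lem:HT} vanishes to order two.
So $f=1+u^2$ for a coordinate $u$ on a small disc, which does not depend on $m$.
Over this disc $Z$ is given by
\[
u^2=y^{3^n}-1.
\]
Put $\rho_j=|\zeta_{3^j}-1|$.
For $\zeta\in\mu_{3^n}$ the disc $|y-\zeta|\le\rho_j$ contains exactly the roots of unity in $\zeta\mu_{3^j}$, and on it $|y^{3^n}-1|\le|3|^{\,n-j+3/2}$.
In particular the discs of radius $\rho_{m+1}$ lie over $|u|^2\le|3|^m$.

Let the blocks be the preimages of the discs $|y-\zeta|\le\rho_m$. There are $3^m$ of them over each zero.
Increasing the radius slightly gives the $W'_i$, and this proves (i) and (iv).

Consider a disc of radius $\rho_j$ with $1\le j\le m$ around a root $\zeta$, with the coordinate $w=(y/\zeta-1)/(\zeta_{3^j}-1)$.
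On it a constant multiple of $y^{3^n}-1$ reduces to $(w^3-w)^{3^{j-1}}$.
So there is one point of $Z$ above the boundary of the disc, with residue curve $E$.
A block lies over $\sum_{j=1}^m3^{m-j}=G$ such discs.
Each contains an odd number of branch points, so the annuli joining them have connected preimages.
This proves (ii).
The leaves correspond to $j=1$, and (iii) follows from the formula for $w$.
\end{proof}

\section{Prym varieties}\label{s:prym}

In this section we introduce our family and study its monodromy and its reductions.
We fix an isomorphism of abstract fields $C\cong\mathbb{C}$.

The graphs of the identity and of $\sigma$ are disjoint in $Z\times Z$.
Hence there are a finite \'etale cover $T\to Z$, possibly disconnected, and a connected family $Y\to T$ with the following properties.
For $\tau\in T$ above $x\in Z$, the fibre $Y_\tau$ is a double cover of $Z$ branched exactly at $x$ and $\sigma x$.
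Every such double cover occurs for some $\tau$ above $x$.
Let $P\to T$ be the Prym scheme.
It has relative dimension $d$, and $J(Y_\tau)\sim J(Z)\times P_\tau$.
We use the word \emph{odd} for the $(-1)$-eigenspace of the covering involution.

\begin{proposition}\label{prop:mono}
On each component of $T$, the connected algebraic monodromy group of $P$ is $\Sp_{2d}$.
\end{proposition}

\begin{proof}
We use the following case of \cite[Theorem 1.9]{LLS}.
Let $\Sigma$ be a surface of genus $h$ with one puncture, and let $\rho$ be an irreducible orthogonal representation of $\pi_1(\Sigma)$ of rank $r$ with finite image.
If $h>\max(2r+1,r^2)$, then the virtual action of the mapping class group $\mathrm{Mod}_{h,2}$ on the weight one part $W_1H^1(\Sigma,\rho)$ has Zariski dense image in the symplectic group.

Let $\Sigma$ be the complement of the image of $x$ in $Z/\langle\sigma\rangle$. Its genus exceeds $9$.
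Let $\chi$ be the quadratic character defining $Y_\tau$, and let $\rho$ be the representation of $\pi_1(\Sigma)$ of rank three induced from $\chi$.
It is orthogonal.
It is irreducible because the three conjugates of $\chi$ have different branch loci.
Moreover $W_1H^1(\Sigma,\rho)=H^1(Y_\tau)^{\mathrm{odd}}=H^1(P_\tau)$.

The kernel of $\mathrm{Mod}_{h,2}\to\mathrm{Mod}_h$ is a normal subgroup.
Up to finite index and signs, it acts through the monodromy of $P$.
So the connected monodromy group is normal in $\Sp_{2d}$, and it remains to exclude finite monodromy.
If the monodromy were finite, then $Y$ would be isotrivial by the Torelli theorem.
This is impossible: a fixed curve has only finitely many nonconstant maps to $Z$, whereas the branch points of $Y_\tau\to Z$ move.
\end{proof}

Double covers are tame in residue characteristic $3$.
At a point of type 2 they induce a double cover of the residue curve, possibly split.
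It is branched in a given direction exactly when the cover does not split on a thin annulus in that direction.
If the direction is an open disc, this means that the disc contains an odd number of branch points.

For an abelian variety $B$ over $C$ let $t(B)$ be its toric rank.
Let $2a(B)$ be the multiplicity of the slope $1/2$ in the abelian part of its reduction.
Thus $t(B)+a(B)\le\dim B$.

\begin{proposition}\label{prop:types}
For every $\tau\in T(C)$ we have $t(P_\tau)+a(P_\tau)=d-O(\sqrt d)$.
Above every $x\in Z(C)$ there is a point $\tau$ such that
\begin{equation}\label{eq:balanced}
t(P_\tau)=\tfrac45d+O(\sqrt d),\qquad a(P_\tau)=\tfrac15d+O(\sqrt d).
\end{equation}
\end{proposition}

\begin{proof}
At least $K-1$ blocks contain neither $x$ nor $\sigma x$. Let $W_i$ be one of them.
A double cover of $E$ has an even number of branch points.
By induction from the leaves, $Y_\tau\to Z$ therefore splits over all edges of the skeleton of $W_i$ and over the annulus $W'_i\setminus W_i$.
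At each vertex it defines a class in $H^1(E,\mu_2)$.
Let $k_i$ be the number of vertices at which this class vanishes.

Each of these $k_i$ vertices contributes a factor $E$ to the reduction of $P_\tau$.
In the chain complex of the preimage of the skeleton, the odd part has rank $G-1$ in degree one and rank $k_i$ in degree zero.
Summing over these blocks, we obtain
\[
a(P_\tau)\ge\sum_ik_i,\qquad t(P_\tau)\ge\sum_i(G-1-k_i).
\]
The first assertion follows.

We may twist $Y_\tau$ by any class in $H^1(Z,\mu_2)$.
Such a class can have arbitrary restrictions to the vertices, as one sees by lifting \'etale covers of the special fibre of a semistable model.
So we can arrange that $k_i=G$ for $\lfloor K/5\rfloor$ of these blocks and $k_i=0$ for the others.
This gives \eqref{eq:balanced}.
\end{proof}

The next result is the reason for condition \eqref{eq:generic}.

\begin{proposition}\label{prop:curves}
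Let $\Gamma'\subset T\times T$ be an irreducible curve lying over a curve $\Gamma\in\mathcal{G}$.
Then the connected monodromy group of $P\times P$ on the normalization of $\Gamma'$ is $\Sp_{2d}\times\Sp_{2d}$.
\end{proposition}

\begin{proof}
The group surjects onto both factors by Proposition~\ref{prop:mono}.
Suppose that it is a proper subgroup.
By Goursat's lemma its Lie algebra is the graph of an automorphism of $\mathfrak{sp}_{2d}$, and this automorphism is inner.
On a finite \'etale cover of the normalization, the homomorphisms between the two rational local systems then form a line.
By \cite[4.1.2 and 4.4.3]{Del} this line has Hodge type $(0,0)$ and is spanned by an isogeny.
Hence $J(Y_\tau)\sim J(Y_{\tau'})$ for every point $(\tau,\tau')$ of $\Gamma'$ with values in any algebraically closed extension of $C$.
We will find a point at which this fails.

Fix a zero $z$ of $\omega$.
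By \eqref{eq:generic}, $\omega$ does not vanish at any of the finitely many points $z'$ with $(z,z')\in\Gamma$.
Around each $z'$ choose an open disc $D_{z'}$, of radius in $|C^\times|$ and independent of $m$, on which the function $f-1$ of Lemma~\ref{lem:HT} is a coordinate.
Its preimage in $Z$ has the form $\{|y^{3^n}-1|<r\}$, so it is a disjoint union of open discs.
The first projection $\Gamma\to X$ is finite.
By Proposition~\ref{prop:blocks}(iv), for $m$ large, every point of $\Gamma^{\an}$ whose first coordinate lies under a block above $z$ has its second coordinate in some $D_{z'}$.

Let $C'$ be a complete algebraically closed extension of $C$ whose residue field is transcendental over $\overline{\F}_3$.
Choose $x\in Z(C')$ reducing to a transcendental point $\bar x$ of the residue curve $E$ at a leaf of a block above $z$.
Choose $(\tau,\tau')\in\Gamma'(C')$ with $\tau$ above $x$.

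The branch points of $Y_{\tau'}$ lie in open discs $D$ and $\sigma D$ defined over $C$, which are equal or disjoint.
Take a semistable model of $Z$ over $C$ in which they are residue classes.
A double cover of a disc with at most two branch points has no point of positive genus, and neither has an \'etale double cover of an annulus.
So the residue curves of $Y_{\tau'}$ of positive genus are covers, of degree at most two, of components of this model, branched only at $\overline{\F}_3$-points.
They are therefore defined over $\overline{\F}_3$.

On the other hand, $Y_\tau$ has a residue curve which is a double cover of $E$ branched at $\bar x$ and $\sigma\bar x$. By parity it is unramified at $O$.
After a translation the branch points are $\pm R$, where $2R=(\sigma-1)\bar x$.
Since $\sigma-1$ is an isogeny, $w_0=w(R)$ is transcendental.
The cover is obtained by adjoining a square root of $w-w_0$, or of $(w-w_0)(w-e)$ for some $e\in\F_3$.
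In each case it dominates a double cover of the $w$-line branched at $w_0$ and at three points of $\mathbb{P}^1(\F_3)$.
This elliptic curve has transcendental $j$-invariant.
It is an isogeny factor of the abelian part of the reduction of $J(Y_\tau)$, but it cannot be one for $J(Y_{\tau'})$.
This is the desired contradiction.
\end{proof}

\section{Marked spaces}\label{s:marked}

In this section we attach a linear algebra invariant to an isogeny class and estimate how often two such invariants can share a large summand.

\begin{definition}
A \emph{marking} of a symplectic $C$-vector space $V$ consists of the following data.
\begin{enumerate}[(i)]
\item A decomposition $V=V_-\oplus V_0\oplus V_+$ in which $V_-$ and $V_+$ are isotropic and orthogonal to $V_0$.
\item An element $N\in\mathfrak{sp}(V)$ which maps $V_+$ to $V_-$ and kills $V_-\oplus V_0$.
\end{enumerate}
The \emph{type} of the marked space $V$ is $(t,a,b)$, where $t=\rank N$, $2a=\dim V_0$ and $2(t+a+b)=\dim V$.
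A \emph{marked pair} $(V,F)$ is a marked space together with a Lagrangian subspace.
Direct sums are always orthogonal.
\end{definition}

A marked space is determined by the symplectic space $V_0$ and the symmetric form $\langle Nv,v'\rangle$ on $V_+$, which has rank $t$.
So it is determined up to isomorphism by its type, and
\[
\dim\Aut(V)=\tbinom t2+b(t+b)+a(2a+1).
\]
Let $\Lambda(V)$ be the Lagrangian Grassmannian and put $\mu(V)=\dim\Lambda(V)-\dim\Aut(V)$.
If $\dim V\le2d$ and $b=O(\sqrt d)$, then
\begin{equation}\label{eq:mu}
\mu(V)=ta-\tfrac32a^2+O(d^{3/2}).
\end{equation}

Markings come from Hyodo--Kato cohomology.
By \cite[Theorem 1.1]{CN}, a smooth dagger variety over $C$ has a Hyodo--Kato cohomology with operators $\varphi$ and $N$.
It is functorial, compatible with cup products, and naturally isomorphic to de Rham cohomology after extension of scalars to $C$.
For a proper variety or a dagger affinoid, $H^1_{\dR}$ is finite dimensional.
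It thus acquires a functorial grading by the slopes of $\varphi$, and a functorial operator $N$ lowering slopes by one.

For an abelian variety $B$ the slopes lie in $[0,1]$, the rank of $N$ is $t(B)$, and the slope $1/2$ has multiplicity $2a(B)$; see \cite{CI,CDN}.
A polarization gives a symplectic form on $V(B)=H^1_{\dR}(B)$ which pairs slope $\lambda$ with slope $1-\lambda$ and is annihilated by $N$.
Grouping the slopes less than, equal to and greater than $1/2$ gives a marking.
Together with the Hodge filtration $F(B)$ we obtain a marked pair.

\begin{lemma}\label{lem:isog}
The isomorphism class of $(V(B),F(B))$ depends only on the isogeny class of $B$.
It takes products of abelian varieties to direct sums.
\end{lemma}

\begin{proof}
By functoriality it suffices to show independence of the polarization.
Two polarizations give forms $\langle v,v'\rangle$ and $\langle\alpha v,v'\rangle$, where $\alpha$ is invertible, self-adjoint, and induced by an element of $\mathrm{End}(B)\otimes\Q$.
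Some polynomial in $\alpha$ with coefficients in $C$ is a square root of $\alpha$.
It is self-adjoint, preserves the grading, $N$ and $F(B)$, and carries one form to the other.
\end{proof}

Put $\epsilon=1/50$.
We call a direct summand of a marked pair of dimension $2d$ \emph{large} if its dimension exceeds $2(1-\epsilon)d$.
We call it \emph{medium} if its dimension lies between $2\epsilon d$ and $2(1-\epsilon)d$, inclusive.

\begin{proposition}\label{prop:count}
Let $V$ and $V'$ be marked spaces of dimension $2d$.
Suppose that $V$ has $t=\frac45d+O(\sqrt d)$ and $a=\frac15d+O(\sqrt d)$, and that $V'$ has $b=O(\sqrt d)$.
For $d$ sufficiently large, each of the following sets is constructible of codimension at least $d^2/1000$.
\begin{enumerate}[(i)]
\item The set of $F\in\Lambda(V)$ such that $(V,F)$ has a medium summand.
\item The set of $F\in\Lambda(V)$ such that $(V,F)$ has a large summand isomorphic to a given marked pair.
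\item The set of $(F,F')\in\Lambda(V)\times\Lambda(V')$ such that $(V,F)$ and $(V',F')$ have isomorphic large summands.
\end{enumerate}
\end{proposition}

\begin{proof}
Types are additive.
Hence there are finitely many possible types for the summands, and \eqref{eq:mu} applies to all of them.
We fix these types.
Note that $\mu(V)=d^2/10+O(d^{3/2})$.

(i) Let $V\cong V_1\oplus V_2$, with $V_i$ of type $(t_i,a_i,b_i)$ and $a_1\le a_2$.
The set is the image of
\[
\Isom(V_1\oplus V_2,V)\times\Lambda(V_1)\times\Lambda(V_2)
\]
under a map which is invariant under a free action of $\Aut(V_1)\times\Aut(V_2)$.
Its codimension is therefore at least
\begin{align*}
\mu(V)-\mu(V_1)-\mu(V_2)&=t_1a_2+t_2a_1-3a_1a_2+O(d^{3/2})\\
&=t_1(a_2-a_1)+a_1(t-3a_2)+O(d^{3/2})\\
&\ge t_1(a_2-a_1)+a_1a-O(d^{3/2}).
\end{align*}
If $a_1\ge a/4$ this is at least $d^2/100-O(d^{3/2})$.
Otherwise $a_2-a_1\ge a/2$, and it is at least
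\[
(t_1+a_1)a/2-O(d^{3/2})\ge d^2/500-O(d^{3/2}).
\]

(ii) Let $V_2$ be the complementary summand.
The set has dimension at most $\dim\Aut(V)+\dim\Lambda(V_2)$.
So its codimension is at least $(\frac1{10}-\epsilon^2)d^2-O(d^{3/2})$.

(iii) Let $V\cong V_1\oplus V_2$ and $V'\cong V_1\oplus V_2'$ with $V_1$ large.
The set is parametrized by these two isomorphisms and by Lagrangians in $V_1$, $V_2$ and $V_2'$.
The parametrization is invariant under a free action of $\Aut(V_1)$.
So the codimension is at least
\[
\mu(V)+\mu(V')-\mu(V_1)-\dim\Lambda(V_2)-\dim\Lambda(V_2').
\]
By \eqref{eq:mu} we have $\mu(V')-\mu(V_1)\ge-3\epsilon d^2-O(d^{3/2})$.
The codimension is thus at least $(\frac1{10}-3\epsilon-\epsilon^2)d^2-O(d^{3/2})$.
\end{proof}

\section{Period maps}\label{s:period}

In this section we construct period maps for $P$ on finitely many affinoids which cover the whole of $T$.
Let $\mathcal{V}=R^1_{\dR}(Y/T)^{\mathrm{odd}}$ be the de Rham bundle of $P$, with its symplectic form and its Gauss--Manin connection.

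\begin{proposition}\label{prop:charts}
There are finitely many connected smooth affinoid curves $U$, called \emph{charts}, each finite \'etale over an affinoid domain of $T^{\an}$, whose images cover $T^{\an}$.
For each chart there are a marked space $V^c$, a symplectic space $V^s$ of dimension $O(\sqrt d)$, and a symplectic isomorphism
\[
\mathcal{V}|_U\cong(V^c\oplus V^s)\otimes\Oc_U
\]
with the following properties.
\begin{enumerate}[(i)]
\item The connection preserves both summands and is the trivial connection on the first.
\item For every $u\in U(C)$, the marking of $V(P_u)$ is the direct sum of the marking of $V^c$ and some marking of $V^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $W_i'$ are disjoint compact sets.
So every point of $T^{\an}$ has a connected affinoid neighbourhood $U$ whose image in $Z$ meets at most one of them.
Finitely many such $U$ cover the compact space $T^{\an}$.
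Fix one of them.
Let $W$ be a union of $K-1$ blocks whose neighbourhoods avoid the image of $U$, and let $W'$ be the union of these neighbourhoods.

Since $W'$ is $\sigma$-stable, $Y$ restricts to a $\mu_2$-torsor over $W'\times U$.
By the K\"unneth formula for compact analytic spaces \cite[\S7.7]{Ber}, the class of this torsor on each $W'_i\times U$ is a sum of classes pulled back from the two factors.
After replacing $U$ by a connected finite \'etale cover, the torsor therefore has the form $\widetilde W'\times U$, for an \'etale double cover $\widetilde W'\to W'$.
Let $\widetilde W$ be the preimage of $W$, regarded as a dagger affinoid, and put $M=H^1_{\dR}(\widetilde W)^{\mathrm{odd}}$.
Each $u\in U(C)$ gives an embedding $\widetilde W\to Y_u$, and hence a restriction map
\[
r_u\colon V(P_u)\to M.
\]

We first estimate its rank.
A block has Euler characteristic $1-2G$, so by the Riemann--Hurwitz formula $\dim M\ge(K-1)(2G-1)$.
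Cover $Y_u$ by a thin open neighbourhood of $\widetilde W$ and by the complement of $\widetilde W$.
The intersection consists of at most $2K$ open annuli, so the Mayer--Vietoris sequence shows that the cokernel of $r_u$ has dimension at most $2K$.
Thus $\rank r_u=2d-O(\sqrt d)$.

Next, the maps $r_u$ are the fibres of a horizontal map $r\colon\mathcal{V}|_U\to M\otimes\Oc_U$.
Indeed, on the affinoid $\widetilde W'\times U$ a relative de Rham class is represented by an element of $\Omega^1(\widetilde W')\,\widehat\otimes\,\Oc(U)$.
We apply to it the continuous linear map from $\Omega^1(\widetilde W')$ to the finite dimensional space $H^1_{\dR}(\widetilde W)$.
This is horizontal because, on a product, the Gauss--Manin connection is differentiation along $U$.

Identify $\mathcal{V}$ with its dual by the symplectic form.
The transpose of $r$ sends $M^\vee$ onto a space $I$ of horizontal sections of $\mathcal{V}|_U$.
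Since $U$ is connected, a nonzero horizontal section vanishes nowhere, and the pairing of two horizontal sections is constant.
So $I$ embeds in every $V(P_u)$ with codimension $O(\sqrt d)$, and the induced form on $I$ does not depend on $u$.
Each $r_u$ respects slopes and $N$, and these structures on $M$ do not involve $u$.
Hence $I=I_-\oplus I_0\oplus I_+$ is a graded $N$-stable subspace of $V(P_u)$, and its grading and its operator $N$ are independent of $u$.

Choose a maximal subspace $I_0'\subset I_0$ on which the symplectic form is nondegenerate.
Choose a maximal subspace $Q\subset I_+$ on which $\langle Nv,v'\rangle$ is nondegenerate.
Restricting a bilinear form to a subspace of codimension $c$ lowers its rank by at most $2c$.
By Proposition~\ref{prop:types}, the marked subspace
\[
V^c=NQ\oplus I_0'\oplus Q
\]
therefore has dimension $2d-O(\sqrt d)$.
Its orthogonal complement in $\mathcal{V}|_U$ is preserved by the connection, and at each point it is preserved by the grading and by $N$.
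This complement is a symplectic module over the Dedekind domain $\Oc(U)$, so it has a symplectic basis \cite[Chapter I, \S3]{MH}.
Such a basis gives the second summand.
\end{proof}

For a chart $U$ put $V_U=V^c\oplus V^s$ and $H_U=\Sp(V^s)$, so that $\dim H_U=O(d)$.
The Hodge filtration defines an analytic map
\[
\pi_U\colon U\to\Lambda(V_U).
\]
We call a marking of $V_U$ \emph{admissible} if it has the form described in Proposition~\ref{prop:charts}(ii).
The admissible markings form finitely many $H_U$-orbits, and their types differ from the type of $V^c$ by $O(\sqrt d)$.

We will use two facts about a local period map $\phi$ of a polarized abelian scheme over a smooth connected complex variety $S$.
Let $\check D$ be the orbit of the Hodge filtration under the connected monodromy group.
\begin{enumerate}[(A)]
\item The image of $\phi$ is Zariski dense in $\check D$; see \cite[Lemma 3.1]{LV}.
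\item If $\mathcal{R}\subset\check D$ is a closed subvariety of codimension at least $\dim S$, then every irreducible component of $\phi^{-1}(\mathcal{R})$ lies in a proper closed subvariety of $S$.
This follows from the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Theorem 1.1]{BT}; see \cite[Corollary 9.2]{LV}.
\end{enumerate}

\begin{proposition}\label{prop:AS}
Let $U$ and $U'$ be charts.
\begin{enumerate}[(i)]
\item If $\mathcal{S}\subsetneq\Lambda(V_U)$ is closed and $H_U$-stable, then $\pi_U^{-1}(\mathcal{S})$ is finite.
\item Let $\mathcal{R}\subset\Lambda(V_U)\times\Lambda(V_{U'})$ be closed, stable under $H_U\times H_{U'}$, and of codimension at least two.
Then the image of $(\pi_U\times\pi_{U'})^{-1}(\mathcal{R})$ in $X\times X$ lies in a proper Zariski closed subset which contains no curve of $\mathcal{G}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the formal neighbourhood of a point $u\in U(C)$, trivialize $\mathcal{V}$ by horizontal sections.
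This defines the formal period map at the image of $u$ in $T$.
It depends only on the algebraic Gauss--Manin connection and Hodge filtration, so under $C\cong\mathbb{C}$ it is the Taylor expansion of the complex period map.
By Proposition~\ref{prop:charts}(i) it differs from $\pi_U$ by a formal map with values in $H_U$.
Hence the two maps give the same formal preimage of any $H_U$-stable closed subvariety.
The same holds on $U\times U'$.

By Proposition~\ref{prop:mono} and (A), $\pi_U^{-1}(\mathcal{S})$ is a proper closed analytic subset of the connected smooth affinoid curve $U$.
This proves (i).

In (ii) the preimage is a closed analytic subset of an affinoid, so it has finitely many irreducible components.
Let $\Sigma$ be one of positive dimension, and choose a smooth point of $\Sigma$.
The connected monodromy group on each component of $T\times T$ is $\Sp_{2d}\times\Sp_{2d}$.
By (B), the formal germ of $\Sigma$ at this point lies in a finite union of algebraic curves in $T\times T$.
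Thus $\Sigma$ is a curve, and its germ is a branch of an irreducible algebraic curve $\Gamma'$.
Since $\Sigma$ is irreducible, all of it maps into $\Gamma'$.

Along this branch the period map of $\Gamma'$ takes values in $\mathcal{R}$.
By (A), the connected monodromy group on $\Gamma'$ is not $\Sp_{2d}\times\Sp_{2d}$.
By Proposition~\ref{prop:curves}, $\Gamma'$ does not lie over a curve of $\mathcal{G}$.
\end{proof}

\section{Separating all points}\label{s:all}

In this section we prove Theorem~\ref{thm:all}.
Regard $Y$ as a family over $X$ through $T\to Z\to X$, and let $A\to X$ be its Jacobian.
Thus $A_s$ is isogenous to the product of a power of $J(Z)$ and the $P_\tau$ for all $\tau$ above $s$.
We need a statement about simple factors, because it must survive taking such products.

\begin{proposition}\label{prop:main}
There are a finite set $\Xi\subset X(C)$, a proper closed subset $R\subset X\times X$ containing no curve of $\mathcal{G}$, and a simple isogeny factor $B_s$ of $A_s$ for each $s\in X(C)\setminus\Xi$, with the following properties.
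\begin{enumerate}[(i)]
\item Each isogeny class contains $B_s$ for only finitely many $s$.
\item If $B_s$ is an isogeny factor of $A_{s'}$, then $(s,s')\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:types}, for each $s\in X(C)$ we can choose a chart $U$ and a point $u(s)\in U(C)$ above $s$ at which \eqref{eq:balanced} holds.
Call the charts so used \emph{balanced}.
In Proposition~\ref{prop:count} we may take for $V$ any admissible marking on a balanced chart, and for $V'$ any admissible marking on any chart.

For each of the three sets in that proposition, take the union over all admissible markings and then the Zariski closure.
The result is stable under $H_U$, respectively under $H_U\times H_{U'}$.
Taking the union lowers the codimension by at most $O(d)$, so the codimension is still at least two.
Proposition~\ref{prop:AS} therefore applies to these three closed sets.
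By Lemma~\ref{lem:isog}, isogeny factors of $P_u$ give direct summands of the marked pair $(V_U,\pi_U(u))$.

The first set shows that, for $s$ outside a finite set $\Xi$, the variety $P_{u(s)}$ has no isogeny factor of dimension in $[\epsilon d,(1-\epsilon)d]$.
Add up its simple factors one at a time.
When the total dimension first reaches $\epsilon d$, it exceeds $(1-\epsilon)d$.
The last factor added has dimension greater than $(1-2\epsilon)d\ge\epsilon d$, and hence greater than $(1-\epsilon)d$.
Let $B_s$ be this factor.
The second set now gives (i).

Suppose that $B_s$ is a factor of $A_{s'}$.
It is not a factor of $J(Z)$, since $J(Z)$ is isogenous to the product of $J(Z/\langle\sigma\rangle)$ and an abelian variety, both of dimension at most $2d/3$.
So $B_s$ is a factor of $P_{u'}$ for a point $u'$ above $s'$ in some chart $U'$.
Then $(\pi_U(u(s)),\pi_{U'}(u'))$ lies in the third set.
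There are finitely many pairs of charts, so Proposition~\ref{prop:AS}(ii) provides $R$.
\end{proof}

We now return to the notation of Section~\ref{s:intro}, so that $X$ is an arbitrary hyperbolic curve over $k$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k_0\subset k$ be the algebraic closure of a finitely generated field of definition of $X$, and embed $k_0$ in $C$.
Our families are defined over $k_0$.
For any two points of $X(k)$, the algebraic closure of the field they generate over $k_0$ embeds in $C$ over $k_0$.
We may therefore assume that $k=C$.

Choose a connected finite \'etale cover $X_1\to X$ whose compactification $\overline X_1$ is nonhyperelliptic of genus at least three.
For this, first pass to a cover of genus at least two, and then to a cyclic cover of degree three which is \'etale over the compactification.
The result is not hyperelliptic, because an automorphism of order three of a hyperelliptic curve has a fixed point.

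For a family $Y\to X$, let $\mathcal{I}(Y)$ be the Zariski closure in $X\times X$ of the set of pairs $(s,s')$ with $J(Y_s)\sim J(Y_{s'})$.
Let $\mathcal{G}_0$ be a finite set of irreducible curves in $X\times X$, each dominating both factors and different from the diagonal.
We claim that there is a family $Y$ with the following property:
\begin{quote}
$(*)$ $\mathcal{I}(Y)$ is a finite union of points and of curves which dominate both factors and do not belong to $\mathcal{G}_0$.
\end{quote}

Let $\mathcal{G}$ consist of the closures in $\overline X_1\times\overline X_1$ of the components of the preimages of the curves in $\mathcal{G}_0$.
Apply Proposition~\ref{prop:main} to $\overline X_1$ and $\mathcal{G}$.
Restrict the resulting family to $X_1$ and regard it as a family $Y$ over $X$.
Then $J(Y_s)=\prod A_{s_1}$, where $s_1$ runs over the points above $s$.

Suppose that $J(Y_s)\sim J(Y_{s'})$, and let $s_1$ lie above $s$.
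Either $s_1\in\Xi$, or $B_{s_1}$ is a factor of $A_{s_1'}$ for some $s'_1$ above $s'$.
By Proposition~\ref{prop:main}(ii), $\mathcal{I}(Y)$ lies in the image of $R\cup(\Xi\times X_1)$.
So it has dimension at most one and contains no curve of $\mathcal{G}_0$.
By Proposition~\ref{prop:main}(i), for fixed $s'$ there are only finitely many such $s$.
As isogeny is a symmetric relation, no component of $\mathcal{I}(Y)$ is a fibre of either projection.
This proves $(*)$.

Let $Y_1$ satisfy $(*)$ for the empty set.
Let $Y_2$ satisfy $(*)$ for the set of curves in $\mathcal{I}(Y_1)$ other than the diagonal.
Then $\mathcal{I}(Y_1)\cap\mathcal{I}(Y_2)$ contains only finitely many pairs of distinct points.
By Theorem~\ref{thm:finite} there is a family $Y_3$ separating the finite set of their coordinates.
Thus any two distinct points of $X$ are separated by at least one of $Y_1,Y_2,Y_3$.

Finally, choose an integer $e$ larger than the dimensions of the Jacobians of $Y_1$ and $Y_2$.
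Let $Y$ be the disjoint union of one copy of $Y_1$, of $e$ copies of $Y_2$, and of $e^2$ copies of $Y_3$.
If a simple abelian variety has multiplicity $m_i$ in $J(Y_{i,s})$, then it has multiplicity $m_1+em_2+e^2m_3$ in $J(Y_s)$, with $m_1,m_2<e$.
Hence the isogeny class of $J(Y_s)$ determines the isogeny classes of all three $J(Y_{i,s})$, and so it determines $s$.
\end{proof}

\end{document}
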